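# THE CLOSURE OF A RIGID SEMIANALYTIC SET AS A PROJECTION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof that the closure of a semianalytic subset of a rigid analytic variety, in the canonical topology, is semianalytic. The ground field is algebraically closed, of any characteristic. The closure is written explicitly as the projection of a set which is algebraic in the projected variables. Apart from textbook algebra, the proof needs only Quantifier Elimination for polynomial inequalities.

## 0. Introduction

Throughout, $K$ is an algebraically closed field of any characteristic, complete for a non-trivial non-archimedean norm. (For the trivial norm every set is closed and there is nothing to prove.) We write $R$ for its valuation ring and $M$ for the maximal ideal of $R$. Our reference for rigid analytic varieties is [**BGR**]. The Tate algebra $K\langle S\rangle$, with $S=(S_1,\dots,S_d)$, is the ring of analytic functions on $R^d$, and every affinoid variety is cut out of some $R^d$ by finitely many such functions. The topology it inherits from the norm is the *canonical* topology. A general variety is topologised so that its admissible affinoids are open subspaces. All topological terms below refer to this topology, and $\operatorname{cl}(\Sigma)$ is the closure of $\Sigma$.

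A subset of an affinoid variety $X$ is *basic* if it is defined by finitely many inequalities
$$|f(x)|\le |g(x)|\qquad\text{or}\qquad |f(x)|<|g(x)|,$$
with $f,g\in\mathcal O(X)$. Finite unions of basic sets are called *globally semianalytic*; they form a Boolean algebra. A subset of an arbitrary variety is *semianalytic* if it is globally semianalytic on each member of some admissible affinoid covering. Remark **(3.3)** compares this with the wording in [**Sch**].

**Main Theorem.** *In any rigid analytic variety over $K$, the closure of a semianalytic set is semianalytic. In an affinoid variety, the closure of a globally semianalytic set is globally semianalytic.*

The real prototype is due to ŁOJASIEWICZ [**Łoj**], and the $p$-adic version to LIU [**Liu**]. SCHOUTENS [**Sch**] proved the first assertion in characteristic zero. His argument uses Embedded Resolution of Singularities, the Proper Mapping Theorem, a distance estimate for subanalytic sets, and algebraic Quantifier Elimination. HUBER [**Hub**] proved it in all characteristics, in a study which also contains a curve selection lemma. LIPSHITZ and ROBINSON [**LR**] later described the closure uniformly in the field, in connection with their analytic Quantifier Elimination.

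What we offer is a simpler proof. Of the tools just named it keeps only algebraic Quantifier Elimination, and it needs no valuation spectra or change of covering. We introduce a variable $T_i$ for each inequality, impose $f_i=g_iT_i$, and saturate these equations with respect to the $g_i$ of the strict inequalities. The closure is then the set of points over which the saturated system has a solution in a product of unit disks, closed or open.

Section 1 shows that such a projection is always closed and globally semianalytic. Section 2 shows that saturation adds only limit points. The Main Theorem follows in Section 3. In Section 4, the same formula gives a second result of [**Sch**], now in any characteristic.

**Boundary Theorem.** *For relatively prime $f,g\in K\langle S\rangle$, the set $\{\,x\in R^d\mid |f(x)|<|g(x)|\,\}$ has as its boundary the common zero set $\mathrm V(f,g)$.*

*Acknowledgment.* The plan of making the quotients $f_i/g_i$ regular on an auxiliary space, taking the closure there and projecting is that of [**Sch**], and our **(2.1)** is a variant of Corollary 2.2 of that paper. Variables for quotients, ranging over closed or open disks, go back to [**DvdD**] and [**Lip**]. Lemma **(1.1)** is a valuative Nullstellensatz of a known kind, proved by the usual method (compare [**PR**]). Much more general closedness theorems for projections are known; see for instance [**Now**] in equicharacteristic zero. We know [**Hub**] and [**LR**] only from summaries, so we cannot exclude that some of our steps also occur there.

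**0.1. Preliminaries.** We use the following classical results.

(a) *Nullstellensatz* [**BGR**, 5.2.6 and 7.1.2]. A Tate algebra is Noetherian and factorial. If one of its elements vanishes at all zeros of an ideal, then a power of that element lies in the ideal.

(b) *Krull's Intersection Theorem* [**Mats**, Theorem 8.9]. If $\mathfrak m$ is an ideal of a Noetherian ring and $b\in\bigcap_l\mathfrak m^l$, then $(1-m)b=0$ for some $m\in\mathfrak m$.

(c) *Existence of valuations* [**Mats**, Theorem 10.2]. If $B$ is a subring of a field $L$ and $\mathfrak q$ is a prime of $B$, then some valuation ring of $L$ contains $B$ and has maximal ideal lying over $\mathfrak q$.

(d) *Algebraic Quantifier Elimination* [**Rob**], [**Wei**]. Let $\varphi(C,T)$ be a finite Boolean combination of conditions $|p|\le|q|$, where $p,q$ are polynomials over $K$ in two tuples of variables $C$ and $T$. Then there is such a combination $\psi(C)$ which is equivalent to $\exists T\,\varphi(C,T)$ over every algebraically closed valued extension $L$ of $K$, of any rank. In particular, taking $C$ empty, a condition $\varphi(T)$ with a solution in $L$ has a solution in $K$.

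Equations are allowed in (d), since $p=0$ means $|p|\le|0|$.

We fix some notation. Put $A=K\langle S\rangle$, let $T=(T_1,\dots,T_n)$, and for a given $r$ with $0\le r\le n$ put
$$D=R^r\times M^{n-r}.$$
For an ideal $J$ of the polynomial ring $A[T]$, let
$$Z(J)=\{\,(x,t)\in R^d\times D\mid P(x,t)=0\text{ for all }P\in J\,\}.$$
The projection $R^d\times D\to R^d$ is denoted by $\pi$.

## 1. Projections

**1.1. Lemma.** *If an ideal $I$ of $K[T]$ has no zero in $D$, then it contains a polynomial $Q$ with $|Q(t)|=1$ for all $t\in D$.*

*Proof.* Let $\mathfrak n$ be the ideal of $R[T]$ generated by $M$ and $T_{r+1},\dots,T_n$. Its elements have norm less than $1$ at each point of $D$, so it suffices to find $Q\in I\cap(1+\mathfrak n)$. Suppose there is none. Then $\mathfrak nB\ne B$, where $B$ is the image of $R[T]$ in $K[T]/I$.

Choose a prime $\mathfrak q\supset\mathfrak nB$ of $B$ and a minimal prime $\mathfrak p\subset\mathfrak q$. The non-zero elements of $R$ are not zero divisors in $B$, so they lie outside $\mathfrak p$. Hence an algebraic closure $L$ of the fraction field of $B/\mathfrak p$ contains $K$. By (c), there is a valuation on $L$ which is at most $1$ on $B/\mathfrak p$ and less than $1$ on $\mathfrak q/\mathfrak p$. Being at most $1$ on $R$ and less than $1$ on $M$, it extends the valuation of $K$.

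The image $\tau\in L^n$ of $T$ is a zero of $I\cap R[T]$, and hence of $I$. It satisfies $|\tau_i|\le1$ for all $i$ and $|\tau_i|<1$ for $i>r$. Since $I$ is finitely generated, (d) yields a zero of $I$ in $D$, a contradiction. ∎

**1.2. Proposition.** *For every ideal $J$ of $A[T]$, the set $\pi(Z(J))$ is globally semianalytic and closed in $R^d$.*

*Proof.* Let $P_1,\dots,P_s$ generate $J$, and let $c_1,\dots,c_N\in A$ be their coefficients. By (d), the solvability of $P_1(x,T)=\dots=P_s(x,T)=0$ in $D$ is equivalent to a fixed Boolean combination of inequalities between polynomials in $c_1(x),\dots,c_N(x)$. A polynomial in the $c_i$ belongs to $A$, so $\pi(Z(J))$ is globally semianalytic.

Now let $x\notin\pi(Z(J))$. Applying **(1.1)** to the ideal generated by the $P_j(x,T)$, we find $H_j\in K[T]$ such that $F=\sum_jH_jP_j\in J$ satisfies $|F(x,t)|=1$ for all $t\in D$. For $y$ near $x$, the finitely many coefficients of $F(y,T)-F(x,T)$ have norm less than $1$. Then $|F(y,t)|=1$ for all $t\in D$, so $y\notin\pi(Z(J))$. ∎

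## 2. Saturated Ideals

Given $h\in A$, we call an ideal $J$ of $A[T]$ *$h$-saturated* if $hP\in J$ implies $P\in J$.

**2.1. Proposition.** *If $J$ is $h$-saturated, then the points of $Z(J)$ at which $h\ne0$ are dense in $Z(J)$.*

*Proof.* Suppose that $h$ vanishes on a neighbourhood in $Z(J)$ of some point of $Z(J)$. Since $R^d\times D$ is an additive group, we may translate this point to the origin. Then, for some non-zero $\varepsilon\in M$, the function $h$ vanishes at every zero of $J$ in the polydisk $\varepsilon R^{d+n}\subset R^d\times D$. By (a), applied to the Tate algebra of this polydisk,
$$h^k=\sum_jG_jP_j$$
for some $k$, finitely many $P_j\in J$, and power series $G_j$ in $(S,T)$.

Let $\mathfrak m$ be the ideal $(S,T)$ of $A[T]$, and let $G_{j,l}$ be the polynomial formed by the terms of $G_j$ of degree less than $l$. The element $h^k-\sum_jG_{j,l}P_j$ of $A[T]$ has no terms of degree less than $l$. Grouping its terms according to a monomial of degree $l$ dividing them, we see that it lies in $\mathfrak m^l$. Thus $h^k\in J+\mathfrak m^l$ for every $l$.

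By (b), applied in $A[T]/J$, we have $(1-m)h^k\in J$ for some $m\in\mathfrak m$. Saturation gives $1-m\in J$. This is impossible, because the origin is a zero of $J$ and of $m$. ∎

## 3. Closure of Semianalytic Sets

**3.1. Proposition.** *Let $f_1,g_1,\dots,f_n,g_n\in A$, and let $\Sigma\subset R^d$ be the basic set defined by*
$$|f_i(x)|\le|g_i(x)|\quad(i\le r),\qquad |f_i(x)|<|g_i(x)|\quad(i>r).$$
*Put $h=g_{r+1}\cdots g_n$ (so $h=1$ if $r=n$) and*
$$J=\{\,P\in A[T]\mid h^kP\in(f_1-g_1T_1,\dots,f_n-g_nT_n)\text{ for some }k\ge0\,\}.$$
*Then*
$$\operatorname{cl}(\Sigma)=\pi(Z(J)).$$
*In particular, $\operatorname{cl}(\Sigma)$ is globally semianalytic.*

*Proof.* For $a,b\in K$, we have $|a|\le|b|$ exactly when $a\in bR$. We have $|a|<|b|$ exactly when $b\neq0$ and $a\in bM$. Moreover, where $h\ne0$, the zeros of $J$ are the common zeros of the $f_i-g_iT_i$. Hence $\Sigma=\pi(Z^\circ)$, where $Z^\circ$ is the part of $Z(J)$ on which $h\ne0$.

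The ideal $J$ is $h$-saturated, so $Z^\circ$ is dense in $Z(J)$ by **(2.1)**. As $\pi$ is continuous,
$$\Sigma\subset\pi(Z(J))\subset\operatorname{cl}(\Sigma).$$
By **(1.2)**, the middle set is closed and globally semianalytic. ∎

**3.2. Theorem.** *Let $X$ be a rigid analytic variety and $\Sigma\subset X$. If $\Sigma$ is globally semianalytic on an admissible affinoid $U$ of $X$, then so is $\operatorname{cl}(\Sigma)$. Consequently the Main Theorem holds.*

*Proof.* Since $U$ is open, $\operatorname{cl}(\Sigma)\cap U$ is the closure of $\Sigma\cap U$ in $U$. Closure commutes with finite unions, so we may assume that $\Sigma\cap U$ is basic.

Write $\mathcal O(U)=A/(a_1,\dots,a_p)$, so that $U$ is a closed subset of $R^d$. Lift the functions defining $\Sigma\cap U$ to $A$ and add the inequalities $|a_j|\le|0|$. This presents $\Sigma\cap U$ as a basic subset of $R^d$. Its closure lies in $U$ and is globally semianalytic in $R^d$ by **(3.1)**. Restricting the defining functions to $U$ proves the first assertion.

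The Main Theorem follows by letting $U$ run through an admissible affinoid covering on whose members $\Sigma$ is globally semianalytic, or by taking $U=X$. ∎

**3.3. Remark.** Let $\mathcal S_X^{\mathrm{loc}}$ be the class of sets given by a single inequality on each member of some admissible affinoid covering. The introduction of [**Sch**] describes semianalytic sets as finite unions of finite intersections of such sets. These are semianalytic in our sense, as a common refinement of the coverings shows. The conclusion proved in [**Sch**, Theorem 3.3] is the local one used here: the last step of that proof passes from the members of a covering to the whole space.

For arbitrary $X$ this local reading is forced, as the following example shows. Let $X_N$ consist of two polydisks $E_N=R^N\times0$ and $E_N'=0\times R^N$ in $R^{2N}$, and let $X$ be the disjoint union of the $X_N$ for $N\ge1$. The set $\Sigma$ on which the first coordinate is non-zero lies in $\mathcal S_X^{\mathrm{loc}}$. Its closure is $\bigcup_NE_N$, which meets each $E_N'$ only in the origin.

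Suppose this closure were a Boolean combination of $s$ sets in $\mathcal S_X^{\mathrm{loc}}$, and take $N>2s$. Near the origin of $E'_N$, membership in it depends only on the norms of $2s$ analytic functions. Let $W\subset E_N'$ be the common zero set of those which vanish at the origin. All $2s$ norms are constant on $W$ near the origin, so the origin must be isolated in $W$. But $W$ has dimension at least $N-2s>0$ there, a contradiction.

## 4. Boundaries

The *boundary* of a set is its closure minus its interior.

**4.1. Theorem.** *Let $f,g\in A$ be relatively prime, and let $\Sigma=\{\,x\in R^d\mid|f(x)|<|g(x)|\,\}$. Then the boundary of $\Sigma$ is $\mathrm V(f,g)$.*

*Proof.* If $g=0$, then $f$ is a unit and both sets are empty, so assume $g\ne0$. We claim that the ideal $(f-gT)$, in one variable $T$, is already $g$-saturated. Indeed, if $gP=(f-gT)Q$, then $g$ divides $fQ$. Since $A$ is factorial, $g$ divides every coefficient of $Q$, and cancelling $g$ gives $P\in(f-gT)$.

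Proposition **(3.1)**, with $n=1$ and $r=0$, now gives
$$\operatorname{cl}(\Sigma)=\{\,x\in R^d\mid f(x)\in g(x)M\,\}=\Sigma\cup\mathrm V(f,g).$$
Finally, $\Sigma$ is open and disjoint from $\mathrm V(f,g)$. ∎
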